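# Color-flavor locking along the anomaly-driven BEC-BCS crossover in the NJL model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the zero-temperature mean-field energy of the three-flavor Nambu–Jona-Lasinio model with the anomaly-induced chiral-diquark coupling, without an ansatz for the color-flavor structure. For equal quark masses, and near the coupling at which the anomaly binds the diquark, we prove that the homogeneous ground state is unique and color-flavor locked throughout an analytic BEC-BCS crossover. A finite vector repulsion makes this branch globally stable. For unequal masses, with color and electric neutrality and $\beta$-equilibrium, we obtain the exact threshold for diquark condensation and the criterion for the condensate to be locked. Without neutrality, we find in closed form when two-flavor pairing takes over at the onset.

## 1. Introduction

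Cold three-flavor quark matter at very high density is a color-flavor locked (CFL) superconductor [1]. How this phase connects to the chirally broken phase at low density is not known. The axial anomaly couples the chiral and diquark condensates and can make the connection smooth [2].

Abuki, Baym, Hatsuda and Yamamoto [3] put this coupling, of strength $K'$, into the Nambu–Jona-Lasinio (NJL) model. Assuming equal quark masses and CFL pairing, they found numerically a low-temperature critical point and a crossover from a Bose-Einstein condensate (BEC) of diquarks to BCS pairing. Both occur for $K'$ about four times the 't Hooft coupling $K$. They left neutrality and $\beta$-equilibrium open.

The pairing assumption turned out to matter. Basler and Buballa [4] allowed two-flavor (2SC) pairing and found no continuous transition into the CFL phase at $T=0$ for any $0\le K'\le5K$. At $K'=4.2K$, their remaining CFL BEC region disappears at a strange quark mass $m_s\approx7.5$ MeV. Zhang and Kunihiro [5] added electric neutrality and a vector interaction, for 2SC pairing only. Powell and Baym [6] found that color neutrality removes the 2SC phase at $T=0$ for massless quarks, but not for realistic masses. These studies, like an approximate treatment near the flavor-symmetric limit [7] and recent work on neutral matter [8], compare numerical solutions with diagonal condensates.

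Here we determine the pairing pattern analytically, among all homogeneous parity-invariant mean-field states at $T=0$. We prove that a crossover lying entirely within the CFL phase exists (Result 1). We then solve the onset problem for neutral matter with unequal masses (Result 2), and explain the 2SC onset seen in [4] (Result 3).

We use the variational form of BCS theory, in which the two-component crossover [9] has been treated rigorously [10]. The preference for CFL among general gap matrices is known at asymptotic density [11]. The new difficulty is to control the flavor-dependent chiral condensate, which drives the instability found in [4].

## 2. Removing the pairing ansatz in the NJL model

The interaction of [3] is
$$
\mathcal L_{\rm int}=8G\,{\rm tr}\,\phi^\dagger\phi+2H\,{\rm tr}(d_L^\dagger d_L+d_R^\dagger d_R)+\big[-8K\det\phi+K'{\rm tr}(d_R^\dagger d_L\phi)+{\rm h.c.}\big],
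$$
with nonnegative couplings. In a parity-invariant state, $\langle\phi\rangle=\chi/2$ and $\langle d_L\rangle=-\langle d_R\rangle=s/2$. We let $\chi$ be any Hermitian flavor matrix and $s$ any complex color-flavor matrix. We set the cutoff $\Lambda=1$, write $\int_p=\int_{p\le1}d^3p/(2\pi)^3$, and use $\|A\|^2={\rm tr}A^\dagger A$. The letters $c,C$ denote positive constants.

A homogeneous mean-field state is a $72\times72$ Nambu-Gor'kov density matrix $0\le\Gamma(\mathbf p)\le1$. The kinetic energy, the quark density $n$, and the condensates $\chi$ and $s$ are linear in $\Gamma$. The energy density is
$$
\mathcal E=\mathcal E_{\rm kin}+{\rm tr}\,\hat m\chi-2G\,{\rm tr}\chi^2+2K\det\chi-{\rm tr}\big[s(H-\tfrac14K'\chi)s^\dagger\big],\tag{1}
$$
measured from its minimum. Its stationary points solve the gap equations of [3,4]. The states form a convex, weakly compact set on which $\mathcal E$ is continuous, so minimizers exist. We call the minimum at fixed density $e(n)$.

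The mean-field Hamiltonian is
$$
\mathcal H(\hat M,\Delta,\mu)=\begin{pmatrix}h-\mu&\mathcal M\\ \mathcal M^\dagger&\mu-\bar h\end{pmatrix},\qquad \mathcal M_{bj,ck}=\epsilon_{abc}\epsilon_{ijk}\Delta_{ai}.
$$
Here $h=\gamma^0(\boldsymbol\gamma\cdot\mathbf p+\hat M)$, and $\bar h$ is the same with $\hat M^T$. With ${\rm Tr}=\frac12\int_p{\rm tr}$,
$$
{\rm Tr}\,\mathcal H\Gamma=\mathcal E_{\rm kin}+{\rm tr}\hat M\chi-\mu n+{\rm Re\,tr}\Delta^\dagger s\ \ge\ -P,\qquad P=\tfrac12{\rm Tr}|\mathcal H|,\tag{2}
$$
with equality for $\Gamma=\theta(-\mathcal H)$.

**Vacuum and diquarks.** We require a stable vacuum.

> **(V)** $\mathcal E$ has a unique minimizer, a Dirac sea with $s=0$ and masses $M_i>0$. Its second variation is strictly positive, so no scalar meson or diquark is massless.

Let $\mathcal N$ be the density of quarks plus antiquarks above this vacuum. By (V) and compactness, minimizers have $\mathcal N\to0$ as $n\to0$. This holds locally uniformly in the parameters, and also under the linear constraints used below.

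For equal masses, with vacuum values $M_0$ and $\chi_0<0$, define
$$
\Pi=6\int_p\frac{p^2}{E^3},\qquad G_0=4G-4K\chi_0,\qquad G_8=4G+2K\chi_0\le G_0,
$$
where $E=\sqrt{p^2+M_0^2}$. Stability of the scalar mesons then means $G_0\Pi<1$.

The diquark of flavors $j,k$ has coupling $H'_i=H-K'\chi_i/4$, where $i$ is the third flavor. Its mass $D_i$ solves
$$
4H_i'B_i(D_i)=1,\qquad B_i(z)=\frac14\int_pf^2\Big(\frac1{\varepsilon-z}+\frac1{\varepsilon+z}\Big),\tag{3}
$$
with $\varepsilon=E_j+E_k$ and $f^2=4[\varepsilon^2-(M_j-M_k)^2]/(E_jE_k)$. For $|M_j-M_k|<z<M_j+M_k$, integration gives
$$
\pi^2B_i=I_j+I_k+\frac{z^2-(M_j-M_k)^2}{2z}\sum_{l=j,k}\Big[z_lL_l-\ell\arctan\frac{z_l}{\ell\sqrt{1+M_l^2}}\Big].\tag{4}
$$
Here $L={\rm arsinh}(1/M)$ and $I=\int_0^1p^2dp/E=\frac12(\sqrt{1+M^2}-M^2L)$. Also $z_j=z-z_k=(z^2+M_j^2-M_k^2)/2z$ and $\ell^2=M_j^2-z_j^2$.

For equal masses, the diquark binds when $H'_0=H+K'|\chi_0|/4$ exceeds $H_b=1/[4B(2M_0)]$. If $H<H_b$, the anomaly therefore binds it at
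$$
K'_b=\frac{4(H_b-H)}{|\chi_0|},\qquad H_b=\frac{\pi^2}{4\big(\sqrt{1+M_0^2}+M_0^2L\big)}.\tag{5}
$$

**A locking inequality.** Fix a common mass $M$, a coupling $H'$, and $\mu$. Let $X=\Delta^\dagger\Delta$ have eigenvalues $x_i$, and put
$$
w(X)=\frac{{\rm tr}X}{4H'}-P,\qquad J_k(d)=\int_p\sum_\pm(\xi^2+d^2)^{-k/2},\qquad \xi=\pm E-\mu .
$$
Suppose $w(x\mathbb 1)$ is stationary at $x=x_*$. Then every complex $\Delta$ satisfies
$$
w(X)-w(x_*\mathbb 1)\ge\tfrac14J_3(d)\,\|X-x_*\mathbb 1\|^2,\qquad d^2=\max(x_1,x_2,x_3,x_*).\tag{6}
$$

To prove this, make $\Delta$ diagonal and nonnegative by color, flavor and baryon-number rotations. Then $\mathcal M$ splits into three $2\times2$ blocks and one $3\times3$ block. With $\bar x={\rm tr}X/3$,
$$
\det(\zeta+\mathcal M^2)=\big[\zeta(\zeta+3\bar x)^2+4x_1x_2x_3\big]\prod_i(\zeta+x_i)^2\le(\zeta+\bar x)^2(\zeta+4\bar x)\prod_i(\zeta+x_i)^2 .
$$
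The inequality is $x_1x_2x_3\le\bar x^3$, and it is saturated for equal $x_i$.

Up to a constant, $P=\int_p\sum_\pm\int\frac{d\omega}{2\pi}\ln\det(\zeta+\mathcal M^2)$ with $\zeta=\omega^2+\xi^2$. The logarithm of the upper bound is symmetric in the $x_i$, and its Hessian is at most $-2(\zeta+d^2)^{-2}$. It therefore gives a convex lower bound on $w$ that touches $w$ and is stationary at $x_i=x_*$. Taylor's theorem and the $\omega$ integral give (6).

At $X=x\mathbb 1$ there are eight gaps $\sqrt x$ and one gap $2\sqrt x$. These two labels are interchanged in the printed dispersion relations of [3].

## 3. Phase structure and Discussion

For illustration we use Set II of [3]: $\Lambda=602.3$ MeV, $m=5.5$ MeV, $G=1.918$ and $K=12.36$. It has $M_0=367.6$ MeV, $\chi_0=-0.0648$, $\Pi=0.0591$ and $H_b=1.50$. At the Fierz value $H=3G/4$, Eq. (5) gives $K'_b=0.31K$. The numbers below are evaluations of the displayed formulas, and the general results do not depend on them.

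**Stability of the vacuum.** For Set II, (V) holds whenever $H+K'/4\pi^2<\pi^2/4$. At $H=3G/4$ this covers $K'\le3.2K$.

To see this, rotate to $\chi=-{\rm diag}(\sigma_i)$, where necessarily $|\sigma_i|\le1/\pi^2$. At $\mu=0$, concavity of ${\rm tr}\sqrt{\cdot}$ applied to $\mathcal H^2$, together with $|h|\ge p$, gives $P\le6\sum_i\int_pE_i+\|\Delta\|^2/\pi^2$. Optimizing (2) over $M_i$ and $\Delta$ yields
$$
\mathcal E_{\rm kin}\ge\sum_i\mathcal T(\sigma_i)+\frac{\pi^2}4\|s\|^2,\qquad \mathcal T(\sigma)=\sup_M\Big[M\sigma-6\int_pE\Big].
$$
The $\|s\|^2$ term exceeds the pairing attraction in (1), so $s=0$ at the minimum.

Since $\sigma_1\sigma_2\sigma_3\le\frac13\sum|\sigma_i|^3$, it remains to minimize $u=\mathcal T-m\sigma-2G\sigma^2-\frac23K\sigma^3$ for $\sigma\ge0$. Writing $\sigma=3MI/\pi^2$, which increases with $M$, we have
$$
u'=M(1-\varphi),\qquad \varphi=m/M+2.332\,I+2.284\,MI^2 .
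$$
For $M\le0.3$, $I>0.435$ and so $\varphi>1$. For $M\ge0.3$, Jensen's inequality gives $-dI/dM\ge9MI^3>I^2$, so $d\varphi/dM<0$. The minimum is therefore unique and nondegenerate. Finally, $4H_0'B(0)<4H_0'/\pi^2<1$, so the diquark is massive.

### The locked crossover

**Result 1.** *Let the quark masses be equal, and let (V) hold at $K'=K'_b$. There are $\delta,n_0>0$ such that the following hold for $|K'-K'_b|<\delta$ and $0<n\le n_0$.*

*(i) The minimizer of (1) at density $n$ is unique up to color and baryon-number rotations. It is the CFL state, with $\chi\propto\mathbb 1$ and $0\ne s\propto\mathbb 1$.*

*(ii) It is analytic in $(n,K')$, and $\mu=e'(n)$ obeys $d\mu/dn>0$. As $n\to0$, $\mu\to D/2$ for $K'>K'_b$, and $\mu\to M_0$ otherwise.*

*(iii) For $K'>K_b'$ it passes from the BEC regime $\mu<M$ to the BCS regime $\mu>M$. Define $n=3k_F^3/\pi^2$ and $M_0/\pi a_s=1/4H_b-1/4H'_0$. As $K'\downarrow K'_b$, the crossing occurs at $1/k_Fa_s\to0.592$.*

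This state is color and electrically neutral, so it is also the minimizer for neutral matter.

In the proof, $o(1)$ denotes a quantity that vanishes uniformly as $K'\to K'_b$ and $\mathcal N\to0$ for the states involved.

*Step 1: the candidate.* Let $\Gamma_*$ minimize $\mathcal E$ at density $n$ among states invariant under the locked SU(3). Its condensates are $\chi_*\mathbb 1$ and $s_*\mathbb 1$. It minimizes the linearized energy in this convex class, and hence, by group averaging, among all states of density $n$. Thus $\Gamma_*=\theta(-\mathcal H(M,\Delta_*,\mu))$ for some $\mu$, with
$$
M=m-4G\chi_*+2K\chi_*^2+\tfrac14K'|s_*|^2,\qquad H'=H-\tfrac14K'\chi_*,\qquad \Delta_*=-2H's_* .
$$

If $\Delta_*=0$, then $\Gamma_*$ is a Fermi sea. Opening a small gap $\Delta$ at fixed $n$ would cost $O(\Delta^2|\ln\Delta|)$ and gain $3H'|s|^2\ge c\Delta^2\ln^2\Delta$, a contradiction. So $x_*=|\Delta_*|^2>0$. Choosing $\Delta_*>0$, we have the gap equation
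$$
\frac1{4H'}=\frac13\int_p\sum_\pm\Big[\frac4{\sqrt{\xi^2+x_*}}+\frac2{\sqrt{\xi^2+4x_*}}\Big].\tag{7}
$$
This is the stationarity condition needed for (6).

Moreover, $\mu-M=o(1)$. A limit of $\mu$ above $M_0$ would give a nonzero density. A limit below $M_0$ would contradict (7), because $B$ is strictly increasing.

*Step 2: an exact identity.* Take any state $\Gamma$ near the vacuum, of any density. Set
$$
\Delta=-2H's(\Gamma),\quad \mathcal H=\mathcal H(M,\Delta,\mu),\quad \Gamma_\Delta=\theta(-\mathcal H),\quad \delta\chi=\chi-\chi_*\mathbb 1,\quad\delta X=X-x_*\mathbb 1 .
$$
The quantities $F={\rm Tr}\,\mathcal H(\Gamma-\Gamma_\Delta)$ and $W=w(X)-w(x_*\mathbb 1)$ are nonnegative and $o(1)$. Equations (1) and (2) give
$$
(\mathcal E-\mu n)[\Gamma]-(\mathcal E-\mu n)[\Gamma_*]=F+W+r+\frac{K'}{16H'^2}{\rm tr}(\delta X\,\delta\chi).\tag{8}
$$
Here $r$ collects the terms of second and third order in $\delta\chi$ from $-2G\,{\rm tr}\chi^2+2K\det\chi$. It obeys $r\ge-(G_0/2+o(1))\|\delta\chi\|^2$.

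The next two steps prove
$$
\|\chi(\Gamma)-\chi(\Gamma_\Delta)\|^2\le(2\Pi+o(1))F,\tag{9}
$$
$$
\|\chi(\Gamma_\Delta)-\chi_*\mathbb 1\|^2+\|\delta X\|^2\le o(1)\,W.\tag{10}
$$

*Step 3: proof of (9).* Split $Q=\Gamma-\Gamma_\Delta$ into blocks according to the sign of $\mathcal H$. We use the observation of [12] that $Q_{++}-Q_{--}-Q^2=\Gamma-\Gamma^2\ge0$. It gives
$$
F={\rm Tr}|\mathcal H|(Q_{++}-Q_{--})\ge\frac12\int_p\sum_{a\in+,\,b\in-}(\omega_a+\omega_b)|Q_{ab}|^2,
$$
where $\omega_a$ are the eigenvalues of $|\mathcal H|$. For a Hermitian flavor matrix $A$ with $\|A\|=1$, we have ${\rm tr}A\chi={\rm Tr}\hat A\Gamma$ with $\hat A={\rm diag}(\gamma^0A,-\gamma^0A^T)$. We must bound ${\rm Tr}\hat AQ$.

The diagonal blocks contribute at most ${\rm Tr}(Q_{++}-Q_{--})$. Since $|\mathcal H|\ge|E-\mu|$, separating the shell $|E-\mu|<\tau$ bounds this by
$$
C\tau(|\mu-M|+\tau)^{1/2}+F/\tau .
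$$
Taking $\tau$ to be a large multiple of $\sqrt F$ shows that it is $o(1)\sqrt F$.

By the Cauchy-Schwarz inequality, the off-diagonal blocks contribute at most $\sqrt{2F\,\Pi_A}$, where
$$
\Pi_A=\int_p\sum_{a\in+,\,b\in-}\frac{|\hat A_{ab}|^2}{\omega_a+\omega_b}.
$$
Because $\mathcal H$ commutes with $h$, its eigenvectors can be assigned to the bands $h=\pm E$.

Between different bands, $\omega_a+\omega_b\ge2E$. The interband part of $\gamma^0$ squares to $p^2/E^2$, so $\sum|\hat A_{ab}|^2\le12p^2/E^2$. These terms give at most $\Pi+o(1)$.

Within a band, $\omega_a^2=\xi^2+\lambda_a^2$, where $\lambda_a$ is a singular value of $\mathcal M$. The smaller Bogoliubov coefficient is at most $\lambda_a/\omega_a$. Since $\hat A$ is diagonal in Nambu space, $|\hat A_{ab}|\le\lambda_a/\omega_a+\lambda_b/\omega_b$. These terms give at most
$$
C\sum_a\int_p\frac{\lambda_a^2}{\omega_a^3}\le C\big(|\mu-M|+\max_a\lambda_a\big)^{1/2}=o(1).
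$$
This proves (9), whether or not $\mathcal H$ has a gap.

*Step 4: proof of (10).* Rotate $\Delta$ to nonnegative diagonal form. Only the Nambu-diagonal part of $\Gamma_\Delta$ enters $\chi$, and we claim that it obeys
$$
|\xi|\,\big\|(\xi^2+\mathcal M^2)^{-1/2}-(\xi^2+\mathcal M_*^2)^{-1/2}\big\|\le\frac{C\|\delta X\|}{\xi^2+d^2}.
$$
If $\|\delta X\|\ge d^2/2$, this holds because each matrix $|\xi|(\xi^2+\mathcal M^2)^{-1/2}$ differs from the identity by at most $Cd^2/(\xi^2+d^2)$. Otherwise $\mathcal M_*^2\ge x_*\ge d^2/2$. We then write the difference as
$$
\int\frac{d\omega}\pi(\zeta+\mathcal M^2)^{-1}(\mathcal M_*^2-\mathcal M^2)(\zeta+\mathcal M_*^2)^{-1}.
$$
The middle factor is $O(\|\delta X\|)$ because $|\sqrt{x_ix_j}-x_*|\le\|\delta X\|$, and the claim follows.

Hence $\|\chi(\Gamma_\Delta)-\chi_*\mathbb 1\|\le CJ_2\|\delta X\|$. Put $\epsilon=|\mu-M|+d=o(1)$. The density of states is comparable to $\sqrt{E-M}$, which gives
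$$
\begin{aligned}
\mu\le M:&\quad J_2\le C\epsilon^{-1/2},&&J_3\ge c\,\epsilon^{-3/2},\\
\mu>M:&\quad J_2\le C\epsilon^{1/2}/d,&&J_3\ge c\,\epsilon^{1/2}/d^2 .
\end{aligned}
$$
In both cases $(1+J_2^2)/J_3\le C\sqrt\epsilon$, so (6) implies (10).

*Step 5: uniqueness and analyticity.* Inserting (9) and (10) into (8), we obtain
$$
(\mathcal E-\mu n)[\Gamma]-(\mathcal E-\mu n)[\Gamma_*]\ge\big(1-G_0\Pi-o(1)\big)(F+W).\tag{11}
$$
The prefactor is positive by (V). Every minimizer at density $n$ is near the vacuum, so it has $F=W=0$. Then $\Gamma=\Gamma_\Delta$ with $\Delta/\Delta_*$ unitary, which is (i).

Now restrict $\mathcal E-\mu n$ to the states $\theta(-\mathcal H(M',\Delta'\mathbb 1,\mu'))$ with $\Delta'>0$. This family is analytic. Its three tangent vectors are independent, since $M'$ fixes the spinors and $(E-\mu')/\Delta'$ fixes the Bogoliubov angle.

Near $\Gamma_*$ the spectrum is gapped, so on this family $F+W\ge c\,{\rm Tr}(\Gamma-\Gamma_*)^2$. The Hessian $\mathsf H$ is therefore positive definite. The implicit function theorem gives an analytic branch of critical points, with $dn/d\mu=\nabla n\cdot\mathsf H^{-1}\nabla n>0$. The minimizers vary continuously, by uniqueness and compactness, so they lie on this branch. The limits of $\mu$ follow from (7) as $x_*\to0$. This proves (ii).

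*Step 6: the crossing.* Suppose $\mu\le M$, and let $\epsilon=M-\mu+\Delta_*$. Both $n$ and the medium contribution to $\chi_*$ are $O(\epsilon^{3/2})$. Since $G_0\Pi<1$, so are $M-M_0$ and $H'-H'_0$. Subtracting (7) from $B(2M)$ gives
$$
\frac{M_0}{\pi a_s}=\frac{(2M_0)^{3/2}}{4\pi^2}\int_0^\infty\!dt\,\sqrt t\Big[\frac2t-\frac{4/3}{\sqrt{\xi^2+\Delta_*^2}}-\frac{2/3}{\sqrt{\xi^2+4\Delta_*^2}}\Big]+O(\epsilon),
$$
with $\xi=t+M-\mu$. The integral is comparable to $\sqrt\epsilon$, so $\mu\le M$ forces $n\le Ca_s^{-3}$. For small $\delta$ we thus have $\mu>M$ at $n_0$. On the other hand, $\mu<M$ as $n\to0$ by (ii).

At $\mu=M$ the gap and density equations become, to leading order,
$$
\frac1{a_s}=\frac{(2+\sqrt2)c_1}{3\pi}\sqrt{2M_0\Delta_*},\qquad k_F^3=\frac{(4+\sqrt2)c_2}6(2M_0\Delta_*)^{3/2}.
$$
In terms of Euler's gamma function, $c_1=2\Gamma(\frac34)^2/\sqrt\pi$ and $c_2=\Gamma(\frac14)^2/(6\sqrt\pi)$. Eliminating $\Delta_*$ gives $1/k_Fa_s=0.592$. ∎

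**Phase separation.** At fixed $\mu$, denser matter can preempt this branch. Add to $\mathcal E$ the usual vector repulsion $gn^2$, with $g\ge0$ [13,14]. It does not change the minimizers at fixed $n$. Define
$$
g_*=\sup_{n>0}\frac{M_0n-e(n)}{n^2}\quad\text{at }K'=K'_b .\tag{12}
$$
This is finite, because $e\ge M_0n$ for $n\le n_0$ by (ii), and $e\ge0$ elsewhere.

For $g>g_*$, the vacuum is the only minimizer of $\mathcal E+gn^2-\mu n$ at $(\mu,K')=(M_0,K'_b)$. By compactness, all minimizers at nearby $(\mu,K')$ have small density, and Result 1 applies to them. A full neighborhood of this point in the phase diagram then contains only the vacuum and the CFL phase. The onset is continuous, the BEC-BCS crossover follows it, and there is no first-order line.

For $g<g_*$, matter is self-bound at this point. The threshold (12) is therefore sharp.

### Neutral matter with unequal masses

We now set all eight color charges to zero. We add the energy of neutralizing massless electrons, proportional to $|n_Q|^{4/3}$, where $n_Q$ is the quark charge density. Minimizing over the flavor content at fixed $n$ imposes $\beta$-equilibrium.

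**Result 2.** *Assume (V), and let the three diquarks be bound, with flavors labeled so that $D_1\le D_2\le D_3$. Put $M_{\min}=\min_iM_i$ and*
$$
\mu_{\rm CFL}=\frac{D_1+D_2+D_3}6,\qquad\mu_{\rm 2SC}=\frac{D_1+M_{\min}}3,\qquad\mu_c=\min(\mu_{\rm CFL},\mu_{\rm 2SC}).\tag{13}
$$
*Suppose $M_{\min}/3<\mu_c<M_{\min}$. Then at small $n$ the energy of neutral matter obeys*
$$
-Cn^2\le e(n)-\mu_cn\le Cn^{4/3}.
$$
*If $\mu_{\rm CFL}<\mu_{\rm 2SC}$, every minimizer is a CFL BEC. Each diquark flavor has density $n/6+O(n^2)$, and their colors are orthogonal to leading order.*

*If $\mu_{\rm 2SC}<\mu_{\rm CFL}$, the condensate has rank at most two to leading order. If also $D_1<D_2$, it has rank one and holds two thirds of the quarks.*

*Step 1: expansion about the vacuum.* In the basis of vacuum quarks and antiquarks, $\Gamma$ consists of a normal matrix $\mathsf n$ and a pair amplitude $\mathsf a$. The condition $0\le\Gamma\le1$ implies $\rho=\mathsf n-\mathsf a\mathsf a^\dagger\ge0$. Thus $\rho$ counts unpaired particles.

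Let $R=\int_p(\|\mathsf a_{q\bar q}\|^2+{\rm tr}\rho_{\bar q\bar q})$. Up to $O(\mathcal N)$, the change in $\chi$ is linear in $\mathsf a_{q\bar q}$. Up to a term of size $\int_p\|\mathsf n_{q\bar q}\|=O(\sqrt{\mathcal NR})$, $s$ is linear in $\mathsf a_{qq}$ and $\mathsf a^*_{\bar q\bar q}$. Therefore
$$
\mathcal E=\int_p{\rm tr}(E\rho)+\mathcal Q(\mathsf a)+O(\mathcal N\sqrt R+\mathcal N^2),\tag{14}
$$
where $\mathcal Q$ is the second variation in (V). In particular $\mathcal E\ge c\mathcal N$ near the vacuum.

Each interacting diquark channel $(a,i)$ has a $qq$ amplitude $v_+$ and a conjugated $\bar q\bar q$ amplitude $v_-$. Its energy and net pair number are
$$
\mathcal Q_i(v)=\int_p\varepsilon(|v_+|^2+|v_-|^2)-H_i'\Big|\int_pf(v_++v_-)\Big|^2,\qquad\eta(v)=\int_p(|v_+|^2-|v_-|^2).
$$
By (3), the bound state $\psi_\pm\propto f/(\varepsilon\mp D_i)$ satisfies $\mathcal Q_i(\psi,\cdot)=D_i\,\eta(\psi,\cdot)$. Normalize it by $\eta(\psi)=1$, and write $v=\Phi_{ai}\psi+v'$ with $\eta(\psi,v')=0$.

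For $D_i<y<M_j+M_k$, the form $\mathcal Q_i-y\eta$ is a positive form minus one of rank one. It has at most one negative direction, and $\psi$ is such a direction. Hence it is nonnegative on $v'$. Since also $\mathcal Q_i\ge0$, interpolation gives
$$
(\mathcal Q_i-y\eta)(v')\ge0\qquad\text{for }0\le y\le M_j+M_k .\tag{15}
$$

*Step 2: upper bounds.* Take the pure state with $\Phi=\sqrt{n/6}\,\mathbb 1$ and no other pair amplitude. It has energy $\mu_{\rm CFL}n$, density $n$, and zero color and electric charge, each up to $O(n^2)$.

Alternatively, take a density $n/3$ of the lightest diquark. Add a Fermi sea of the lightest quark, with density $n/3$, in the missing color. Including electrons, this costs $\mu_{\rm 2SC}n+O(n^{4/3})$.

In either case, mixing in a suitable state with weight $O(n^2)$ makes the density and color constraints exact, at cost $O(n^2)$. By (14), minimizers then have $\mathcal N=O(n)$.

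*Step 3: lower bound.* Choose the color basis so that $\Phi\Phi^\dagger={\rm diag}(\nu_1\ge\nu_2\ge\nu_3)$. For $M_{\min}/3<\mu<M_{\min}$, define the color matrix
$$
\kappa={\rm diag}(M_{\min},\,M_{\min},\,3\mu-2M_{\min}).
$$
Neutrality gives $\langle q^\dagger\kappa q\rangle=\mu n$. Subtract this from (14). Since $-M_{\min}<\kappa_a\le M_{\min}$, the terms behave as follows.

- Unpaired particles and noninteracting $qq$ or $\bar q\bar q$ pairs have nonnegative energy. For antiquarks the energy is strictly positive.
- Color-diagonal $q\bar q$ pairs are unshifted, and are strictly positive by (V).
- Other $q\bar q$ pairs do not interact, and cost at least $2M_{\min}-|\kappa_a-\kappa_b|>0$.
- The $v'$ terms are nonnegative by (15), with $y_a=3\mu-\kappa_a\in(0,2M_{\min}]$.

Together these supply at least $cR$, which absorbs the error in (14) up to $O(n^2)$.

The bound diquarks contribute $\sum_{a,i}(D_i-y_a)|\Phi_{ai}|^2$. By von Neumann's trace inequality this is at least $\sum_a(D_a-y_a)\nu_a$. Rearranging,
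$$
\begin{aligned}
\mathcal E-\mu n\ge{}&(D_1+M_{\min}-3\mu)(\nu_1-\nu_2)+(D_1+D_2+2M_{\min}-6\mu)(\nu_2-\nu_3)\\
&+(D_1+D_2+D_3-6\mu)\nu_3-Cn^2 .
\end{aligned}\tag{16}
$$
At $\mu=\mu_c$ all three coefficients are nonnegative. The electron energy is also nonnegative, so the lower bound follows.

*Step 4: the pairing pattern.* Suppose $\mu_{\rm CFL}<\mu_{\rm 2SC}$. At $\mu=\mu_c$ the first two coefficients in (16) are positive, so comparison with the CFL trial state gives $\nu_1-\nu_3=O(n^2)$. Using (16) with $\mu$ slightly above and slightly below $\mu_c$ then gives $\nu_3=n/6+O(n^2)$.

Repeating Step 3 with $\kappa=\mu_c\mathbb 1$ makes every other component strictly positive, so these components hold only $O(n^2)$ particles. In particular, $\det s\ne0$.

If $\mu_{\rm 2SC}<\mu_{\rm CFL}$, the same comparisons give $\nu_3=o(n)$. For $D_1<D_2$ they also give $\nu_2=o(n)$ and $\nu_1=n/3+o(n)$. ∎

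Since $e\ge0$, the lower bound extends to all $n>0$ with a larger $C$. For $g>C$, matter therefore appears continuously at exactly $\mu_c$. The equal flavor densities in the locked state are the dilute counterpart of the enforced neutrality of CFL matter [15].

Table 1 evaluates (4) and (13) at the couplings of [3,4]. The neutral dilute state stays locked up to $m_s\approx60$ MeV. At the physical mass it is unlocked, and its threshold lies 38 MeV above the unconstrained value $D_{ud}/2$. This is comparable to the shift of about 30 MeV reported in [6].

| $m_s$ | $M_s$ | $D_{ud}$ | $D_{us}=D_{ds}$ | $\mu_{\rm CFL}$ | $\mu_{\rm 2SC}$ |
|---|---|---|---|---|---|
| 5.5 | 367.6 | 559 | 559 | **279** | 309 |
| 61 | 447.6 | 533 | 631 | **299** | 300 |
| 140.7 | 549.5 | 508 | 730 | 328 | **292** |

*Table 1. Neutral thresholds in MeV for $H=1.74$ and $K'=4.2K$. As in [4], $G$ is adjusted to keep $M_u=367.6$ MeV. Condition (V) is assumed at these couplings.*

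Results 1 and 2 also show that locking survives a small mass splitting along the whole crossover. Fix $K'$ slightly above $K'_b$. Then, for sufficiently small splitting, every neutral minimizer with $0<n\le n_0$ has $\det s\neq0$.

Indeed, suppose there were a sequence of counterexamples with vanishing splitting. If $n\to0$ along it, this contradicts Result 2, whose constants are locally uniform and for which $\mu_{\rm CFL}=D/2<\mu_{\rm 2SC}$ at equal masses. Otherwise a subsequence converges to an equal-mass minimizer with $\det s=0$, which contradicts Result 1.

### The 2SC onset without neutrality

For equal masses, define the following at $\mu=D/2$:
$$
Y=\int_p\Big[\frac1{(E-\mu)^2}-\frac1{(E+\mu)^2}\Big],\qquad\alpha=\frac1Y\int_p\frac{M_0}E\sum_\pm\frac1{\xi^2},\qquad\beta=\frac{K'}{16H_0'^2Y},
$$
$$
b_0=\frac{J_3(0)}{Y^2}-\frac{4G_0\alpha^2-4\alpha\beta+\Pi\beta^2}{2(1-G_0\Pi)},\qquad b_8=\frac{J_3(0)}{4Y^2}-\frac{G_8\alpha^2+2\alpha\beta+\Pi\beta^2}{2(1-G_8\Pi)}.\tag{17}
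$$

**Result 3.** *Assume equal masses, (V) and $0<D<2M_0$, and impose no neutrality. Then*
$$
e(n)=\tfrac12Dn+\tfrac1{12}\big[b_0+2\min(b_8,0)\big]n^2+O(n^3).
$$
*As $n\to0$, the condensate approaches the CFL form if $b_8>0$ and the 2SC form if $b_8<0$.*

This extends the Gross-Pitaevskii expansion for two-color matter [16] to matrix condensates with the anomaly.

*Proof.* Subtracting $Dn/2$ from (14) shows that a minimizer consists of bound diquarks, up to $O(n^2)$ particles. It also minimizes ${\rm Tr}\,\mathcal H\Gamma$ for its own mean fields. Comparison with states of rescaled $\Phi$ then forces $\mu\to D/2<M_0$, where $P$ is analytic. The gap equations make $X$, $\delta\hat M=\hat M-M_0$ and $\delta\mu=\mu-D/2$ all $O(n)$. It therefore suffices to minimize over the states $\theta(-\mathcal H)$ with such parameters.

Put $N=YX$ and $j=\alpha({\rm tr}N-N)$. The form of $j$ expresses that diquark $i$ contains the two flavors other than $i$. Using ${\rm tr}(\mathcal M^\dagger\mathcal M)^2=2({\rm tr}X)^2+2\,{\rm tr}X^2$, we find, up to a constant and $O(n^3)$,
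$$
-P=\chi_0{\rm tr}\,\delta\hat M-\frac\Pi2\|\delta\hat M\|^2-\frac{{\rm tr}X}{4H'_0}-2\delta\mu\,{\rm tr}N+{\rm tr}(j\,\delta\hat M)+\frac{J_3(0)}{4Y^2}\big[({\rm tr}N)^2+\|N\|^2\big].
$$
To leading order this gives $n=2\,{\rm tr}N$ and $\delta\chi\equiv\chi-\chi_0\mathbb 1=j-\Pi\,\delta\hat M$. It also gives $s=-\Delta/2H_0'+O(n^{3/2})$. Substitution into (1) and (2) yields
$$
\begin{aligned}
\mathcal E-\tfrac12Dn={}&\frac{J_3(0)}{4Y^2}\big[({\rm tr}N)^2+\|N\|^2\big]+\frac{\|\delta\chi-j\|^2}{2\Pi}+\beta\,{\rm tr}(N\delta\chi)\\
&-\frac{G_0}2\|\delta\chi^{(0)}\|^2-\frac{G_8}2\|\delta\chi^{(8)}\|^2+O(n^3),
\end{aligned}
$$
where the superscripts denote singlet and traceless parts.

Now $j^{(0)}=2\alpha N^{(0)}$ and $j^{(8)}=-\alpha N^{(8)}$. Minimizing over $\delta\chi$ leaves $b_0({\rm tr}N)^2/3+b_8\|N^{(8)}\|^2$. For $N\ge0$, $\|N^{(8)}\|^2$ ranges from $0$, at $N\propto\mathbb 1$, to $\frac23({\rm tr}N)^2$, at rank one. ∎

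| $H$ | $K'/K$ | $D/2$ [MeV] | $b_0$ | $b_8$ | Onset |
|---|---|---|---|---|---|
| $3G/4$ | 1 | 365 | 24 | 14 | CFL |
| 1.74 | 3 | 309 | 7.6 | 0.35 | CFL |
| 1.74 | 3.5 | 297 | 12 | −0.9 | 2SC |
| 1.74 | 4.2 | 279 | 20 | −3.0 | 2SC |

*Table 2. The coefficients (17) for Set II. Condition (V) is proved above for the first row and assumed for the others. The last row reproduces the onset at 279.2 MeV found in [3].*

The anomaly term $\alpha\beta$ enters $b_0$ and $b_8$ with opposite signs. It stiffens the CFL condensate against compression, but softens it against flavor polarization. At $H=1.74$, $b_8$ changes sign between $K'=3K$ and $3.5K$. In [4] the BEC first emerges from behind the first-order transition near $3.5K$, where $b_8$ is already negative. This explains why the condensate found there is 2SC from the start.

In summary, the anomaly does drive a BEC-BCS crossover that stays color-flavor locked when every scalar pairing pattern is allowed. It occurs just above the binding threshold (5), which is $0.31K$ at $H=3G/4$, and it is the global ground state for $g>g_*$. In neutral matter with unequal masses, the dilute condensate is locked when $\mu_{\rm CFL}<\mu_{\rm 2SC}$ and unlocked when the inequality is reversed.

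These results concern homogeneous, parity-invariant mean-field states at $T=0$, in a model without baryons. They do not locate the finite-temperature critical point. We have not evaluated $\delta$, $n_0$ or $g_*$. For Set II we expect $g_*>0$, so that without vector repulsion Result 1 describes a locally stable branch inside the coexistence region. Computing these three quantities is the natural next step.

## References

1. M. Alford, K. Rajagopal and F. Wilczek, Nucl. Phys. B **537**, 443 (1999).
2. T. Hatsuda, M. Tachibana, N. Yamamoto and G. Baym, Phys. Rev. Lett. **97**, 122001 (2006).
3. H. Abuki, G. Baym, T. Hatsuda and N. Yamamoto, arXiv:1009.3312; Phys. Rev. D **81**, 125010 (2010).
4. H. Basler and M. Buballa, arXiv:1007.5198.
5. Z. Zhang and T. Kunihiro, arXiv:1102.3263.
6. P. D. Powell and G. Baym, arXiv:1302.0416.
7. X.-B. Zhang, C.-F. Ren and Y. Zhang, arXiv:1012.0629.
8. H. Gholami, M. Hofmann and M. Buballa, arXiv:2608.27677.
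9. A. J. Leggett, J. Phys. Colloques **41**, C7-19 (1980); P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).
10. C. Hainzl and R. Seiringer, arXiv:1511.01995; G. Bräunlich, C. Hainzl and R. Seiringer, arXiv:1511.08047.
11. T. Schäfer and F. Wilczek, Phys. Rev. Lett. **82**, 3956 (1999); N. Evans, J. Hormuzdiar, S. D. H. Hsu and M. Schwetz, arXiv:hep-ph/9910313.
12. V. Bach, J.-M. Barbaroux, B. Helffer and H. Siedentop, Commun. Math. Phys. **201**, 445 (1999).
13. M. Kitazawa, T. Koide, T. Kunihiro and Y. Nemoto, Prog. Theor. Phys. **108**, 929 (2002).
14. G. Sun, L. He and P. Zhuang, Phys. Rev. D **75**, 096004 (2007).
15. K. Rajagopal and F. Wilczek, arXiv:hep-ph/0012039.
16. L. He, arXiv:1007.1920.
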